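\documentclass[12pt,showkeys,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{bm}

\begin{document}
\title{Nonlocal Gravity: Exact Constitutive Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Observations constrain the reciprocal kernel of nonlocal gravity, whereas the field equations contain the constitutive kernel. We solve the resulting inverse problem for the standard reciprocal kernels, both in the Newtonian regime and in linearized nonlocal gravity with full retardation. The Newtonian kernel is shown to be integrable for all parameter values and is expressed as a superposition of Yukawa functions. Its negative is always completely monotone for the cusped models, and for the cored model precisely when an explicit inequality holds. Its exact rate of decay is found. The spacetime kernel has previously been constructed by Fourier methods only with retardation neglected. We prove that the exact kernel is integrable, causal and exponentially decaying for every memory time, provided that a single cosine transform of the Newtonian reciprocal kernel exceeds $-1$. This condition always holds for the model used to fit rotation curves. For the two models with a short-distance parameter it is also necessary, and it gives a sharp threshold beyond which the causal kernel grows exponentially for an open set of memory times.
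\end{abstract}

\keywords{nonlocal gravity, inverse problem, causal kernel, dark matter}

\maketitle

\section{Introduction}

The rotation curves of spiral galaxies cannot be explained by applying Newton's law of gravitation to the visible matter alone. The usual remedy is dark matter. In the nonlocal gravity of Hehl and Mashhoon~\cite{HM1,HM2,Book}, the remedy is instead that the gravitational field remembers its past. The memory enters through a constitutive kernel, which is not derived from first principles and has to be inferred from observation. What is observed, however, is the apparent dark matter, and this is governed by the \emph{reciprocal} kernel. The theory is therefore well defined only if the reciprocal kernels suggested by the data come from acceptable constitutive kernels.

In the Newtonian regime, the potential $\Phi$ and the matter density $\rho$ are related by
\begin{equation}\label{I1}
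\nabla^2\Phi+k\star\nabla^2\Phi=4\pi G\rho\,,\qquad \nabla^2\Phi=4\pi G(\rho+q\star\rho)\,,
\end{equation}
where $\star$ denotes convolution and $q\star\rho$ is the effective dark matter density. The two equations are equivalent when
\begin{equation}\label{I2}
k+q+k\star q=0\,.
\end{equation}
Flat rotation curves lead to the Tohline-Kuhn scheme~\cite{Tohline,Kuhn}, in which $q$ is the Kuhn kernel $q_K=1/(4\pi\lambda r^2)$, with $r=|\mathbf{x}|$ and $\lambda$ a galactic length. Chicone and Mashhoon~\cite{CM12} introduced two regularizations of $q_K$, one with a core and one with a cusp:
\begin{equation}\label{I3}
q_1=\frac{1}{4\pi\lambda}\,\frac{1+\alpha(a+r)}{(a+r)^2}\,e^{-\alpha r}\,,\qquad
q_2=\frac{1}{4\pi\lambda}\,\frac{1+\alpha(a+r)}{r(a+r)}\,e^{-\alpha r}\,.
\end{equation}
Here $\lambda$, $a$ and $\alpha$ are positive. They are later called $\lambda_0$, $a_0$ and $\mu_0$, and the labels 1 and 2 are interchanged in Ref.~\cite{CM16}. For $a=0$, both kernels become
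\begin{equation}\label{I4}
q_0=\frac{1}{4\pi\lambda}\,\frac{1+\alpha r}{r^2}\,e^{-\alpha r}\,,
\end{equation}
which has been fitted to galaxies and clusters, with the result $\lambda\approx3$ kpc and $1/\alpha\approx17$ kpc~\cite{RM,CM16}. We write $\epsilon:=a\alpha$ throughout.

The main result of Ref.~\cite{CM12} is that a square-integrable $k$ exists for $q_2$, and for $q_1$ when $a<\lambda$. The same restriction appears in later work~\cite{M13,CM16}. That $k$ is negative and falls off rapidly was observed numerically in Ref.~\cite{CM12} for one choice of parameters. The relativistic problem was left open there.

It was taken up in Refs.~\cite{CM13,M14}. In linearized nonlocal gravity, with $c=1$, the reciprocal kernel is taken to be~\cite{M14,MH19}
\begin{equation}\label{I5}
R(t,\mathbf{x})=\nu\,e^{-\nu(t-r)}\,H(t-r)\,q(r)\,,
\end{equation}
where $H$ is the unit step function and $1/\nu>0$ is an undetermined memory time. The earlier version of Ref.~\cite{CM13} has $e^{-\nu t}$ in place of $e^{-\nu(t-r)}$. The constitutive kernel $K$ must satisfy
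\begin{equation}\label{I6}
K+R+K\star R=0
\end{equation}
on spacetime. It must also be \emph{causal}, that is, vanish outside the cone $t\ge r$. An argument going back to M.~Riesz provides a causal solution as a Neumann series~\cite{CM13}, but it does not show that this solution decays. The Fourier construction of $K$ in Refs.~\cite{CM13,M14} neglects retardation, and the integrability of the exact $K$ is adopted as an assumption~\cite{MH19}. To our knowledge, it has not been decided whether this assumption is true.

We decide it in this paper. For $q_0$, the exact $K$ is integrable, causal and exponentially decaying for all $\lambda$, $\alpha$ and $\nu$. For $q_j$, $j=1,2$, this is so for all $\nu$ \emph{if and only if} $(a/\lambda)\,\Gamma_j(\epsilon)<1$, where $\Gamma_j$ is given by Eq.~\eqref{V4}. We also determine the Newtonian kernel. The restriction $a<\lambda$ turns out to be unnecessary, and the numerical observations of Ref.~\cite{CM12} are replaced by theorems, with a sharp condition for complete monotonicity in the cored case.

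The general tools are classical. They are Wiener's lemma~\cite{Rudin}, the theory of Stieltjes functions~\cite{SSV} and the Paley-Wiener approach to Volterra resolvents~\cite{GLS}. Our frequency criterion is similar in spirit to those of Nyquist and of Penrose~\cite{Penrose}. Stieltjes kernels have recently been used in a different nonlocal model of gravity~\cite{Balfagon}. Section II sets up the Newtonian problem, and Sec.~III solves it for the kernels above. Section IV gives a general existence theorem for $K$, and Sec.~V shows that it is sharp for $q_1$ and $q_2$. We discuss the results in Sec.~VI. Two technical points are treated in the appendices.

\section{Inverse Problem in the Newtonian Regime}

We use the Fourier transform $\hat f(\boldsymbol{\xi})=\int f(\mathbf{x})e^{-i\boldsymbol{\xi}\cdot\mathbf{x}}d^3x$ and set $\xi=|\boldsymbol{\xi}|$. It is convenient to define
\begin{equation}\label{II1}
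w(m):=e^{-a(m-\alpha)}\,,\qquad E(\zeta):=e^{\zeta}E_1(\zeta)=\int_0^\infty\frac{e^{-t}}{\zeta+t}\,dt\,,
\end{equation}
where $E_1$ is the exponential integral. For $\zeta>0$, integration by parts and Jensen's inequality give
\begin{equation}\label{II2}
E(\zeta)=\int_0^\infty e^{-t}\ln(1+t/\zeta)\,dt<\ln(1+1/\zeta)\,.
\end{equation}

\subsection{Integrable Kernels}

Wiener's lemma~\cite[Ch.~11]{Rudin} states the following. \emph{Given $f\in L^1(\mathbb{R}^d)$, there is a $g\in L^1(\mathbb{R}^d)$ with $f+g+f\star g=0$ if and only if $1+\hat f$ has no real zeros. This $g$ is unique, and $\hat g=-\hat f/(1+\hat f)$.}

To apply it, we start from $e^{-\alpha r}/(a+r)=\int_\alpha^\infty w\,e^{-mr}dm$. Differentiation with respect to $r$ gives
\begin{equation}\label{II3}
q_1(r)=\frac{1}{4\pi\lambda}\int_\alpha^\infty m\,w(m)\,e^{-mr}\,dm\,.
\end{equation}
The transform of $e^{-mr}$ is $8\pi m/(m^2+\xi^2)^2$, so that
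\begin{equation}\label{II4}
\hat q_1(\xi)=\frac{2}{\lambda}\int_\alpha^\infty\frac{m^2\,w(m)}{(m^2+\xi^2)^2}\,dm>0\,.
\end{equation}
Furthermore, all three kernels are superpositions of Yukawa functions,
\begin{equation}\label{II5}
q(r)=\int\frac{e^{-mr}}{4\pi r}\,d\sigma(m)\,,\qquad
d\sigma=\frac1\lambda\big[\alpha\,\delta(m-\alpha)+\psi(m)H(m-\alpha)\big]dm\,,
\end{equation}
where
\begin{equation}\label{II6}
\psi_0=1\,,\qquad \psi_1=(1-am)\,w\,,\qquad \psi_2=w\,.
\end{equation}
For $q_0$ and $q_2$ this is immediate; for $q_1$, multiply Eq.~\eqref{II3} by $r$ and integrate by parts. Hence
\begin{equation}\label{II7}
\hat q(\xi)=Q(\xi^2)\,,\qquad Q(s):=\int\frac{d\sigma(m)}{m^2+s}\,,
\end{equation}
and $\hat q_0$ and $\hat q_2$ are positive too. \emph{Thus each of $q_0$, $q_1$ and $q_2$ has a unique integrable constitutive kernel $k$, for all values of the parameters.} For $q_1$ and $q_2$, Eq.~\eqref{I2} and Young's inequality show that $k$ is square integrable as well.

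\subsection{Spectral Method}

The function $Q$ is analytic in the cut plane $\Omega=\mathbb{C}\setminus(-\infty,-\alpha^2]$. Appendix A verifies three further properties.

(i) $Q$ extends continuously to both edges of the cut, except at $-\alpha^2$. With $Q_+(m):=Q(-m^2+i0)$ for $m>\alpha$, we have ${\rm Im}\,Q_+(m)=-\pi\psi(m)/(2\lambda m)$.

(ii) As $s\to-\alpha^2$, $Q(s)=\alpha/[\lambda(s+\alpha^2)]+O(|\ln|s+\alpha^2||)$.

(iii) As $|s|\to\infty$, $Q(s)=O(|s|^{-1/2})$, uniformly up to the cut.

These imply the basic formula of this section. \emph{Suppose that $1+Q_+$ does not vanish on $(\alpha,\infty)$ and that the zeros $s_n$ of $1+Q$ in $\Omega$ are simple. Then they are finite in number and}
\begin{equation}\label{II8}
k(r)=-\frac{1}{4\pi r}\Big[\int_\alpha^\infty\tau(m)\,e^{-mr}dm-\sum_n\frac{e^{-m_nr}}{Q'(s_n)}\Big]\,,\qquad
\tau(m):=\frac{\psi(m)}{\lambda\,|1+Q_+(m)|^2}\,,
\end{equation}
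\emph{where $m_n^2=-s_n$ and ${\rm Re}\,m_n>0$.}

To prove this, note that the zeros cannot accumulate on the cut, at $-\alpha^2$ or at infinity, and that none lies on $[0,\infty)$. The function $C=Q/(1+Q)$ is bounded near $-\alpha^2$, is $O(|s|^{-1/2})$ at infinity and has residue $-1/Q'(s_n)$ at $s_n$. On the upper edge of the cut, ${\rm Im}\,C={\rm Im}\,Q_+/|1+Q_+|^2$, and $C(\bar s)=\overline{C(s)}$. Cauchy's formula for a keyhole contour around the cut therefore gives
\begin{equation}\label{II9}
C(s)=\int_\alpha^\infty\frac{\tau(m)}{m^2+s}\,dm-\sum_n\frac{1}{Q'(s_n)(s-s_n)}\,.
\end{equation}
By (i)--(iii), $|1+Q_+|$ is bounded away from zero, so $\tau$ is bounded. The Yukawa function $e^{-mr}/(4\pi r)$ has $L^1$ norm $1/m^2$ for real $m$. Hence the right-hand side of Eq.~\eqref{II8} is integrable, and its transform is $-C(\xi^2)=\hat k(\xi)$, as required.

\section{Sign and Decay of the Newtonian Kernel: Examples}

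A function $f$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^nf^{(n)}\ge0$ for all $n\ge0$. By Bernstein's theorem, these functions are the Laplace transforms of positive measures. They are closed under products and finite pointwise limits~\cite[Ch.~1]{SSV}. If $-k$ is completely monotone, then $k$, being integrable and nonzero, is strictly negative, strictly increasing and concave. In that case, Eq.~\eqref{I2} also gives $0<-k<q$.

\subsection{Kernels with a Cusp}

\emph{For $q_0$ and $q_2$, and all values of the parameters, Eq.~\eqref{II8} holds with no pole terms and with $\tau>0$. Hence $-rk$ and $-k$ are completely monotone.}

Here $\sigma$ is positive, and we can use the standard argument for Stieltjes functions. For nonreal $s$,
\begin{equation}\label{III1}
{\rm Im}\,Q(s)=-{\rm Im}\,s\int\frac{d\sigma(m)}{|m^2+s|^2}\ne0\,.
\end{equation}
For real $s>-\alpha^2$, $Q(s)>0$. On the cut, ${\rm Im}\,Q_+<0$. Thus $1+Q$ has no zeros, and the assertion follows. For $q_0$, Eq.~\eqref{A1} gives the weight in elementary form:
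\begin{equation}\label{III2}
\tau(m)=\lambda\left\{\Big[\lambda-\frac{\alpha}{m^2-\alpha^2}+\frac{1}{2m}\ln\frac{m+\alpha}{m-\alpha}\Big]^2+\frac{\pi^2}{4m^2}\right\}^{-1}.
\end{equation}

\subsection{Kernel with a Core}

For $q_1$, the measure $\sigma$ takes both signs and the preceding argument fails. Define
\begin{equation}\label{III3}
\beta:=\frac{a}{\lambda}\Big[\frac{\epsilon}{1-\epsilon^2}+E(1+\epsilon)\Big]\quad{\rm for}\ \epsilon<1\,,\qquad \beta:=\infty\quad{\rm for}\ \epsilon\ge1\,.
\end{equation}
\emph{For $q_1$, the function $-k$ is completely monotone if and only if $\beta\le1$. If $\beta<1$, Eq.~\eqref{II8} holds with no pole terms. If $\beta>1$, it holds with exactly one pair of nonreal conjugate poles.}

Suppose first that $\epsilon<1$. The only sign change of $\sigma$ occurs at $m=1/a$, so
\begin{equation}\label{III4}
d\mu:=\frac{d\sigma}{a^{-2}-m^2}=\frac{a}{\lambda}\Big[\frac{\epsilon}{1-\epsilon^2}\,\delta(m-\alpha)+\frac{a\,w(m)}{1+am}H(m-\alpha)\Big]dm
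\end{equation}
is a positive measure. Its total mass is $\beta$. Writing $a^{-2}-m^2=(s+a^{-2})-(m^2+s)$, we obtain the factorization
\begin{equation}\label{III5}
1+Q(s)=(s+a^{-2})\Big[\frac{1-\beta}{s+a^{-2}}+\int\frac{d\mu(m)}{m^2+s}\Big]\,.
\end{equation}
By (i), the only point of the cut at which $1+Q_+$ is real is $m=1/a$. There, by Eq.~\eqref{A3},
\begin{equation}\label{III6}
1+Q_+(1/a)=1-\beta\,.
\end{equation}

Let $\beta<1$. The bracket in Eq.~\eqref{III5} is of the form~\eqref{II7} with a positive measure on $[\alpha,\infty)$, so it does not vanish in $\Omega$. Together with Eq.~\eqref{III6}, this shows that Eq.~\eqref{II8} holds without poles. The weight $\tau$ decays exponentially and has the sign of $1-am$. Moreover, Eqs.~\eqref{II9} and~\eqref{II4} give
\begin{equation}\label{III7}
\int_\alpha^\infty\tau(m)\,dm=\lim_{s\to+\infty}sC(s)=0\,.
\end{equation}
It follows that $T(m):=\int_\alpha^m\tau(m')dm'$ increases from zero until $m=1/a$ and then decreases to zero. Thus $T>0$ on $(\alpha,\infty)$. Integration by parts yields
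\begin{equation}\label{III8}
k(r)=-\frac{1}{4\pi}\int_\alpha^\infty T(m)\,e^{-mr}\,dm\,,
\end{equation}
and $-k$ is completely monotone.

If $\beta=1$, we approach $\lambda$ from above at fixed $a$ and $\alpha$. Since $|\hat k|\le\hat q_1=O(\xi^{-4})$, dominated convergence shows that the corresponding kernels converge uniformly. Hence $-k$ is again completely monotone.

Now let $\beta>1$, including the case $\epsilon\ge1$. Again $1+Q_+$ has no zeros. We follow the argument of $1+Q$ as $s$ moves from $+\infty$ to $-\infty$ just above the real axis. It is zero for $s>-\alpha^2$, because Eq.~\eqref{II4} remains valid with $\xi^2$ replaced by such $s$. On a small semicircle above $-\alpha^2$, it changes to nearly $-\pi$ by (ii).

If $\epsilon<1$, then $1+Q_+$ lies in the lower half-plane for $m<1/a$. It crosses the \emph{negative} real axis at $m=1/a$, by Eq.~\eqref{III6}, and then stays in the upper half-plane. If $\epsilon\ge1$, it lies in the upper half-plane for all $m>\alpha$. In both cases it tends to $1$ with argument $-2\pi$. By (iii) and the argument principle, $1+Q$ has exactly one zero $s_*$ with ${\rm Im}\,s_*>0$, and this zero is simple. Its only other zero is $\bar s_*$.

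If $-k$ were the Laplace transform of a positive measure $\varpi$, then $-\hat k=8\pi\int m\,(m^2+\xi^2)^{-2}d\varpi$ would be analytic in $s=\xi^2$ off $(-\infty,0]$. This contradicts the pole of $C$ at $s_*$ and completes the proof.

By Eq.~\eqref{II2}, $\beta<4/15+\ln2<1$ whenever $a\le\lambda$ and $\epsilon\le1/4$. This covers the parameters of Ref.~\cite{CM12}, and all $a\le\lambda$ for the fitted values of $\lambda$ and $\alpha$.

The negativity of $k$ is nevertheless not automatic. \emph{The kernel $k$ reciprocal to $q_1$ takes both signs if $\epsilon\ge1$. For fixed $\epsilon<1$, it takes both signs when $a/\lambda$ is sufficiently large.} Since $\int k\,d^3x=\hat k(0)<0$, we need only show that $k$ is positive somewhere.

If $\epsilon\ge1$, then $\tau<0$ and the integral term of Eq.~\eqref{II8} contributes positively to $k$. The two pole terms form a damped sinusoid, and $k>0$ at each of its zeros. For the second assertion, suppose that $k\le0$. The inequality $1-\cos2\theta\le4(1-\cos\theta)$ gives $\hat k(2\xi)-\hat k(0)\le4[\hat k(\xi)-\hat k(0)]$. Using $1+\hat k=1/(1+\hat q_1)>0$, we deduce that
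\begin{equation}\label{III9}
\hat q_1(\xi)-4\hat q_1(2\xi)<3\,.
\end{equation}
By Eq.~\eqref{II4}, $\xi^4\hat q_1$ has a positive limit as $\xi\to\infty$, so the left-hand side is positive for some $\xi$. At fixed $a$ and $\alpha$ it is proportional to $1/\lambda$, and Eq.~\eqref{III9} fails for small $\lambda$.

\subsection{Behavior at Large Distances}

\emph{For $q_0$ and $q_2$, and for $q_1$ with $\beta<1$,}
\begin{equation}\label{III10}
k(r)\sim-\frac{2\lambda\,\psi(\alpha)}{\pi}\,\frac{e^{-\alpha r}}{r^4}\qquad(r\to\infty)\,,
\end{equation}
\emph{where $\psi_0(\alpha)=\psi_2(\alpha)=1$ and $\psi_1(\alpha)=1-\epsilon$.}

Indeed, (ii) gives $|1+Q_+(m)|\sim1/[2\lambda(m-\alpha)]$ as $m\to\alpha$. Hence $\tau(m)\sim4\lambda\psi(\alpha)(m-\alpha)^2$. As $\tau$ is bounded, the substitution $m=\alpha+u/r$ and dominated convergence give $\int\tau e^{-mr}dm\sim8\lambda\psi(\alpha)e^{-\alpha r}/r^3$, which is Eq.~\eqref{III10}.

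Thus $k$ has the same exponential range as $q$, but $k/q$ falls off as $r^{-3}$. This accounts for the rapid decrease seen in the figures of Ref.~\cite{CM12}.

\subsection{Kuhn Kernel}

The unregularized kernel $q_K$ is regarded in Ref.~\cite{CM12}, following Ref.~\cite{HM2}, as having no reciprocal. It has none that is bounded or square integrable, but \emph{it has a unique integrable reciprocal}, namely,
\begin{equation}\label{III11}
k_K(r)=-\frac{1}{4\pi\lambda r}\int_0^\infty\frac{m^2e^{-mr}}{m^2+b^2}\,dm\,,\qquad b:=\frac{\pi}{2\lambda}\,.
\end{equation}
To see this, note that $q_K\in L^1+L^2$ and $\hat q_K=b/\xi$. The function~\eqref{III11} has $L^1$ norm one, and
\begin{equation}\label{III12}
\hat k_K(\xi)=-\frac1\lambda\int_0^\infty\frac{m^2\,dm}{(m^2+b^2)(m^2+\xi^2)}=-\frac{b}{b+\xi}\,.
\end{equation}
The convolution theorem holds for an $L^1$ function and an $L^1+L^2$ function, so Eq.~\eqref{I2} and uniqueness follow. One has $k_K\sim-q_K$ as $r\to0$ and $k_K\sim-2\lambda/(\pi^3r^4)$ as $r\to\infty$. The formula itself is not new: $-k_K/b$ is the classical resolvent kernel of $\sqrt{-\nabla^2}$; see, for example, Ref.~\cite{Mitter}.

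\section{Inverse Problem with Retardation}

In this section, $q$ is any real, radial, integrable function, and $R$ is given by Eq.~\eqref{I5}. For $\gamma\ge0$,
\begin{equation}\label{IV1}
\|e^{-\gamma t}R\|_{1}\le\frac{\nu}{\nu+\gamma}\,\|q\|_1\,.
\end{equation}
Multiplication by $e^{-\gamma t}$ respects convolution. Hence the Neumann series gives a causal solution of Eq.~\eqref{I6} with $e^{-\gamma t}K\in L^1$ for sufficiently large $\gamma$. The question is whether this solution grows or decays. The series does not answer it, since $\|q\|_1\approx11$ for the fitted parameters~\cite{RM}.

\subsection{Fourier Transform of the Retarded Kernel}

Let us introduce the Laplace transform of the radial distribution of effective dark mass around a unit point mass,
\begin{equation}\label{IV2}
P(p):=4\pi\int_0^\infty r^2q(r)\,e^{-pr}\,dr\,.
\end{equation}
We compute $\hat R(\omega,\xi)=\int R\,e^{-i\omega t-i\boldsymbol{\xi}\cdot\mathbf{x}}\,dt\,d^3x$. The time integration produces the factor $\nu e^{-i\omega r}/(\nu+i\omega)$. The angular average of $e^{-i\boldsymbol{\xi}\cdot\mathbf{x}}$ equals $(2\xi)^{-1}\int_{-\xi}^{\xi}e^{-iyr}dy$. Therefore,
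\begin{equation}\label{IV3}
\hat R(\omega,\xi)=\frac{\nu}{\nu+i\omega}\,\mathcal{P}(\omega,\xi)\,,\qquad
\mathcal{P}(\omega,\xi):=\frac{1}{2\xi}\int_{\omega-\xi}^{\omega+\xi}P(iy)\,dy\,,
\end{equation}
with $\mathcal{P}(\omega,0)=P(i\omega)$. Thus the whole effect of retardation is contained in a moving average of one function of one variable. Neglecting retardation amounts to replacing $\mathcal{P}(\omega,\xi)$ by $\mathcal{P}(0,\xi)=\hat q(\xi)$.

\subsection{Existence and Causality}

\emph{Suppose that}
\begin{equation}\label{IV4}
{\rm Re}\,P(iy)=4\pi\int_0^\infty r^2q(r)\cos(yr)\,dr>-1\qquad\textit{for all real }y\,.
\end{equation}
\emph{Then, for every $\nu>0$, Eq.~\eqref{I6} has a unique solution $K\in L^1(\mathbb{R}^4)$. This solution is causal and satisfies}
\begin{equation}\label{IV5}
\hat K(\omega,\xi)=-\frac{\mathcal{P}(\omega,\xi)}{1+i\omega/\nu+\mathcal{P}(\omega,\xi)}\,,\qquad
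\int_{-\infty}^\infty K(t,\mathbf{x})\,dt=k(r)\,.
\end{equation}
\emph{If $q\in L^2$, then $K\in L^2$. If $e^{\gamma_0r}q\in L^1$ for some $\gamma_0>0$, then $e^{\gamma t}K\in L^1$ for some $\gamma>0$.}

For the proof, let $0\le\theta\le1$. By Eq.~\eqref{IV3},
\begin{equation}\label{IV6}
1+\theta\hat R=\frac{\nu}{\nu+i\omega}\Big[1+\frac{i\omega}{\nu}+\theta\,\mathcal{P}\Big]\,.
\end{equation}
The bracket has real part $1+\theta\,{\rm Re}\,\mathcal{P}$. This is positive, because $\mathcal{P}$ is an average of values of $P(iy)$. By Wiener's lemma, $\delta+\theta R$ is invertible in the convolution algebra $\mathcal{A}=\mathbb{C}\delta+L^1(\mathbb{R}^4)$. Taking $\theta=1$ gives existence, uniqueness and the formula for $\hat K$.

To establish causality, let $\mathcal{A}_+$ consist of the elements of $\mathcal{A}$ supported in the cone $t\ge r$. The cone is closed under addition, so $\mathcal{A}_+$ is a closed subalgebra. Consider the set of $\theta\in[0,1]$ for which $(\delta+\theta R)^{-1}\in\mathcal{A}_+$. It contains $0$. It is open, because the invertible elements of the Banach algebra $\mathcal{A}_+$ form an open set. It is closed, because the inverse depends continuously on $\theta$ in $\mathcal{A}$ and $\mathcal{A}_+$ is closed. Hence it contains $\theta=1$, and $K$ is causal.

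Integrating Eq.~\eqref{I6} over $t$ and using $\int R\,dt=q$, we find that $\int K\,dt$ is an integrable solution of Eq.~\eqref{I2}; it therefore equals $k$. If $q\in L^2$, then $R\in L^2$, and so is $K=-R-K\star R$.

Finally, suppose that $e^{\gamma_0r}q\in L^1$. For $0<\gamma<\min(\nu,\gamma_0)$, the function $e^{\gamma t}R$ is integrable, and it tends to $R$ in $L^1$ as $\gamma\to0$. For small $\gamma$, $\delta+e^{\gamma t}R$ thus has an inverse $\delta+K_\gamma$ in $\mathcal{A}_+$. Then $e^{-\gamma t}K_\gamma$ is an integrable solution of Eq.~\eqref{I6}, and uniqueness gives $e^{\gamma t}K=K_\gamma\in L^1$. This completes the proof. Since $t\ge r$ on the support of $K$, this weighted estimate gives decay in space as well as in time.

\emph{Condition~\eqref{IV4} also gives existence, causality and decay for the kernel of Ref.~\cite{CM13}.} That kernel is Eq.~\eqref{I5} with $q$ replaced by $e^{-\nu r}q$. This replaces $P(iy)$ by
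\begin{equation}\label{IV7}
P(\nu+iy)=\frac1\pi\int_{-\infty}^\infty\frac{\nu\,P(iy')}{\nu^2+(y-y')^2}\,dy'\,,
\end{equation}
which is again an average of the values of $P$ on the imaginary axis.

\section{Existence of the Causal Kernel: Examples}

We now evaluate condition~\eqref{IV4} for the kernels of Sec.~I. In each case $P$ is analytic for ${\rm Re}\,p>-\alpha$. Equations~\eqref{II5} and~\eqref{II3} give
\begin{equation}\label{V1}
P(p)=\int\frac{d\sigma(m)}{(m+p)^2}\,,\qquad P_1(p)=\frac2\lambda\int_\alpha^\infty\frac{m\,w(m)}{(m+p)^3}\,dm\,.
\end{equation}

\subsection{The Kernel $q_0$}

Here $\lambda P_0(p)=\alpha/(\alpha+p)^2+1/(\alpha+p)$, so that
\begin{equation}\label{V2}
{\rm Re}\,P_0(iy)=\frac{2\alpha^3}{\lambda(\alpha^2+y^2)^2}>0\,.
\end{equation}
\emph{Hence for $q_0$ the exact kernel $K$ is integrable, causal and exponentially decaying for all positive $\lambda$, $\alpha$ and $\nu$.}

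\subsection{The Kernels $q_1$ and $q_2$}

We integrate by parts in Eq.~\eqref{V1}, using $w'=-aw$ and
\[
{\rm Re}\,\frac{m}{(m+iy)^3}=-\frac{\partial}{\partial m}\frac{m^3}{(m^2+y^2)^2}\,,\qquad
{\rm Re}\,\frac{1}{(m+iy)^2}=-\frac{\partial}{\partial m}\frac{m}{m^2+y^2}\,.
\]
In terms of $x=ay$ and $v=am$, the result is
\begin{equation}\label{V3}
{\rm Re}\,P_j(iy)=-\frac a\lambda\,W_j(x)\,,\qquad
W_j(x):=\int_\epsilon^\infty e^{\epsilon-v}f_j(v,x)\,dv-\frac{2\epsilon^3}{(\epsilon^2+x^2)^2}\,,
\end{equation}
where $f_1=2v^3/(v^2+x^2)^2$ and $f_2=v/(v^2+x^2)$. As $x\to\infty$, $W_j\to0$, while $x^4W_1$ and $x^2W_2$ have positive limits. Thus
\begin{equation}\label{V4}
\Gamma_j(\epsilon):=\max_{x\ge0}W_j(x)
\end{equation}
exists and is positive. Condition~\eqref{IV4} is precisely $(a/\lambda)\Gamma_j<1$. We can now state our main result.

\emph{Let $q=q_j$, where $j=1$ or $2$.}

\emph{(a) If $(a/\lambda)\Gamma_j(\epsilon)<1$, then for every $\nu>0$ the kernel $K$ is integrable, square integrable, causal and exponentially decaying.}

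\emph{(b) If $(a/\lambda)\Gamma_j(\epsilon)\ge1$, there is a $\nu>0$ for which Eq.~\eqref{I6} has no integrable solution.}

\emph{(c) If $(a/\lambda)\Gamma_j(\epsilon)>1$, there are a $\gamma>0$ and an open interval of values of $\nu$ for which no causal solution of Eq.~\eqref{I6} satisfies $e^{-\gamma t}K\in L^1$. In this sense, the causal kernel grows exponentially.}

Part (a) follows from Sec.~IV. For the other parts, we need the following fact: for $y>0$,
\begin{equation}\label{V5}
\frac{d}{dy}{\rm Re}\,P_j(iy)\le0\quad\Longrightarrow\quad{\rm Im}\,P_j(iy)<0\,.
\end{equation}
For $q_2$ this is immediate, since ${\rm Im}\,P_2(iy)=-2y\int m\,(m^2+y^2)^{-2}d\sigma<0$ for every $y>0$. For $q_1$, the imaginary part changes sign, and Eq.~\eqref{V5} is proved in Appendix B.

To prove (b), observe that $P(0)=\hat q(0)>0$, and let $y_1>0$ be the first zero of $1+{\rm Re}\,P(iy)$. The derivative of this function at $y_1$ is not positive, so ${\rm Im}\,P(iy_1)<0$. Choose $\nu=-y_1/{\rm Im}\,P(iy_1)>0$. Equation~\eqref{IV6} then gives $1+\hat R(y_1,0)=0$, which excludes an integrable solution.

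To prove (c), let $y_1$ instead be the infimum of the $y>0$ for which $1+{\rm Re}\,P(iy)<0$. This function is real analytic, so it changes sign from positive to negative at $y_1$. Again ${\rm Im}\,P(iy_1)<0$. Define
\begin{equation}\label{V6}
N(p):=-\frac{1+P(p)}{p}\,,\qquad N(iy)=\frac{-{\rm Im}\,P(iy)+i\,[1+{\rm Re}\,P(iy)]}{y}\,.
\end{equation}
Since $N(iy_1)>0$, we have ${\rm Re}\,N>0$ in a small disk centered at $iy_1$. The function ${\rm Im}\,N$ takes both signs on the vertical diameter of this disk. By continuity it takes both signs in the open right half-disk, and therefore vanishes at some $p_0$ there. Thus $N(p_0)>0$ and ${\rm Re}\,p_0>0$.

Fix $\gamma$ with $0<\gamma<{\rm Re}\,p_0$. By the open mapping theorem, for every $\nu$ near $1/N(p_0)$ there is a $p$ with ${\rm Re}\,p>\gamma$ and $N(p)=1/\nu$. For this $p$,
\begin{equation}\label{V7}
\int R\,e^{-pt}\,dt\,d^3x=\frac{\nu P(p)}{\nu+p}=-1\,.
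\end{equation}
If $K$ were causal with $e^{-\gamma t}K\in L^1$, we could multiply Eq.~\eqref{I6} by $e^{-pt}$ and integrate over spacetime. The terms containing $K$ would cancel by Eq.~\eqref{V7}, leaving $-1=0$. This proves (c).

\subsection{Size of the Threshold}

Set $n_1=2$ and $n_2=1$. \emph{Then}
\begin{equation}\label{V8}
\Gamma_j(\epsilon)<n_jE(\epsilon)<n_j\ln(1+1/\epsilon)\,,\qquad
\Gamma_j(\epsilon)=\frac{3n_j}{4}\ln\frac1\epsilon+O(1)\quad(\epsilon\to0)\,.
\end{equation}
The inequalities follow from $f_j\le n_j/v$ and Eq.~\eqref{II2}.

For the asymptotic formula, let $\epsilon<1$ and $h=(\epsilon^2+x^2)^{1/2}$. For $v\ge\epsilon$ we have $f_j\le n_j/\max(v,h)$. Hence the ranges $v<h$ and $v>1$ each contribute at most $n_j$ to the integral in Eq.~\eqref{V3}. For $h\le v\le1$, the integrand is $(n_j/v)[1+O(v)+O(h^2/v^2)]$. Therefore, uniformly in $x$ and $\epsilon$,
\begin{equation}\label{V9}
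W_j=n_j\ln^+\frac1h-\frac{2\epsilon^3}{h^4}+O(1)\,,
\end{equation}
where $\ln^+=\max(\ln,0)$. With $h=\epsilon^{3/4}\eta$, this is at most
\[
\frac{3n_j}{4}\ln\frac1\epsilon+n_j\ln^+\frac1\eta-\frac{2}{\eta^4}+O(1)\,.
\]
The terms containing $\eta$ are bounded above, and $\eta=1$ gives the matching lower bound. This proves Eq.~\eqref{V8}.

The first bound has a direct physical meaning. By Eqs.~\eqref{V2} and~\eqref{V3} at $y=0$, the quantity $n_j(a/\lambda)E(\epsilon)$ equals $\int(q_0-q_j)\,d^3x$. This is the effective dark mass, per unit source mass, that is removed by the short-distance cutoff; it was computed in Ref.~\cite{CM16}. \emph{Thus part (a) applies whenever the cutoff removes no more dark mass than the mass of the source.}

For the values $a/\lambda=10^{-3}$ and $\epsilon=10^{-4}$ of Ref.~\cite{CM12}, Eq.~\eqref{V8} gives $(a/\lambda)\Gamma_j<0.02$. For $\lambda=3$ kpc and $1/\alpha=17$ kpc, it shows that part (a) applies to all $a\le0.3$ kpc in the case of $q_1$, and to all $a\le1$ kpc in the case of $q_2$.

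On the other hand, $\Gamma_j\to\infty$ as $\epsilon\to0$. For any fixed $a$ and $\lambda$, part (c) therefore applies when $\alpha$ is small enough. The customary ordering $a<\lambda<1/\alpha$ does not by itself guarantee an integrable kernel.

\section{Discussion}

The Newtonian inverse problem has a unique integrable solution for each of the standard reciprocal kernels, without any restriction on the parameters. In the range of astrophysical interest, $-k$ is completely monotone and has the tail~\eqref{III10}. For the cored kernel, complete monotonicity ends exactly at $\beta=1$, beyond which a pair of complex poles appears.

The relativistic problem is more restrictive. For $q_0$, which underlies the comparison with galactic data, the assumption of an integrable causal kernel is now a theorem. The time integral of the exact kernel is the Newtonian kernel. For $q_1$ and $q_2$, the assumption holds for all memory times exactly when $\lambda>a\,\Gamma_j(a\alpha)$. For small $a\alpha$, this threshold is close to $\lambda=(3n_j/4)\,a\ln(1/a\alpha)$. It cannot be seen when retardation is neglected, since the approximate transform $\nu\hat q/(\nu+i\omega)$ never equals $-1$ when $\hat q>0$.

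Some questions remain. For $q_1$ with $\epsilon<1$, we have not located the value of $a/\lambda$ at which $k$ first changes sign. Beyond the causal threshold, we have not determined the full set of memory times for which $K$ grows. Our results concern the kernel, and we draw no conclusion about the stability of solutions of the field equations. The field-dependent kernels considered in the second part of Ref.~\cite{CM12} are also outside the scope of this work.

\appendix
\section{Boundary Behavior of $Q$}

Put $s=-z^2$, with ${\rm Re}\,z\ge0$ and $z\notin[\alpha,\infty)$. Partial fractions in Eq.~\eqref{II7} give
\begin{align}
\lambda Q_0&=\frac{\alpha}{\alpha^2-z^2}+\frac{1}{2z}\ln\frac{\alpha+z}{\alpha-z}\,,\label{A1}\\
\lambda Q_2&=\frac{\alpha}{\alpha^2-z^2}+\frac{E(\epsilon-az)-E(\epsilon+az)}{2z}\,,\label{A2}\\
\lambda Q_1&=\frac{\alpha}{\alpha^2-z^2}+\frac{(1-az)E(\epsilon-az)-(1+az)E(\epsilon+az)}{2z}\,.\label{A3}
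\end{align}
For real wave numbers, closed forms of this kind appear in Ref.~\cite{M13}.

We use the following standard facts~\cite[Ch.~6]{DLMF}. The function $E$ is analytic for $|\arg\zeta|<\pi$ and extends continuously to both edges of the negative axis, with ${\rm Im}\,E(-x+i0)=-\pi e^{-x}$ for $x>0$. Uniformly for $|\arg\zeta|\le\pi$, one has $E(\zeta)=-\ln\zeta+O(1)$ as $\zeta\to0$ and $E(\zeta)=O(1/|\zeta|)$ as $\zeta\to\infty$.

The upper edge $s=-m^2+i0$ corresponds to $z=m-i0$, where ${\rm Im}\,E(\epsilon-az)=-\pi w(m)$ and the logarithm in Eq.~\eqref{A1} has imaginary part $-\pi$. This gives (i). As $z\to\alpha$, the second term in each formula is at most logarithmic, which gives (ii). As $z\to\infty$, each formula is $O(1/|z|)$, which gives (iii). Finally, setting $z=1/a$ in Eq.~\eqref{A3} for $\epsilon<1$ gives $Q_+(1/a)=-\beta$.

\section{An Inequality for the Cored Kernel}

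We prove Eq.~\eqref{V5} for $q_1$. Fix $y>0$, and let $u=m/y$ and $u_0=\alpha/y$. Let $\langle\cdot\rangle$ denote the average with respect to the probability measure $a\,w(m)\,dm$ on $(\alpha,\infty)$. Define
\begin{equation}\label{B1}
U(u)=\frac{1+3u^2}{(1+u^2)^2}\,,\qquad V(u)=\frac{u^3}{(1+u^2)^3}\,,
\end{equation}
so that $U'=2u(1-3u^2)/(1+u^2)^3$ and $V'=3u^2(1-u^2)/(1+u^2)^4$.

Equation~\eqref{V1} gives $\lambda\,{\rm Im}\,P_1(iy)=y^{-1}\int_{u_0}^\infty w\,U'\,du$. Integrating this by parts and differentiating Eq.~\eqref{V3}, we obtain
\begin{equation}\label{B2}
\lambda\,{\rm Im}\,P_1(iy)=\frac{\langle U\rangle-U(u_0)}{y}\,,\qquad
\lambda\,\frac{d}{dy}{\rm Re}\,P_1(iy)=\frac{8\,[\langle V\rangle-V(u_0)]}{y^2}\,.
\end{equation}
We must therefore show that \emph{$\langle V\rangle\le V(u_0)$ implies $\langle U\rangle<U(u_0)$}.

If $u_0\ge1/\sqrt3$, then $U$ is strictly decreasing on $[u_0,\infty)$, and the conclusion is immediate. Suppose that $u_0<1/\sqrt3$. On $(0,1)$, $V$ is increasing and
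\begin{equation}\label{B3}
\frac{dU}{dV}=\frac23\Big(\frac1u-u-\frac{4u^3}{1-u^2}\Big)
\end{equation}
is strictly decreasing. Thus $U$ is a strictly concave function of $V$ for $0\le u\le1$. Let $L(V)$ be its tangent line at $u_0$, whose slope is positive because $u_0<1/\sqrt3$.

By concavity, $U(u)<L(V(u))$ for $u\in[0,1]$ with $u\ne u_0$. In particular, $1=U(0)<L(0)$. For $u>1$,
\[
U(u)<U(1)=1<L(0)\le L(V(u))\,.
\]
Hence $U<L(V)$ for all $u>u_0$. Taking averages, we conclude that
\[
\langle U\rangle<L(\langle V\rangle)\le L(V(u_0))=U(u_0)\,.
\]

\end{document}
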